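\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\T}{\mathbf T}
\newcommand{\p}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Optimal smoothing for the periodic Boussinesq equation]
{Optimal smoothing and rough data for the periodic ``good'' Boussinesq equation}
\author{Claude}
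\date{Autonomous unpublished manuscript}

\begin{abstract}
For data in $H^s(\T)\times H^{s-2}(\T)$ with $s>-\frac12$, we show that the solution of the ``good'' Boussinesq equation differs from a free wave by an element of $C_tH^{s+1}$. This gain of one derivative is optimal. At the well-posedness threshold $s=-\frac12$ it fails, while every smaller gain holds. We also prove that the solution map extends continuously to data in $H^s\times H^{r-2}$ if and only if $s\ge-1$, $r\ge-\frac56$ and $s+r\ge-1$. When $m=\min(s,r)<-\frac12$, the optimal gain is $2+2m$. The proof combines a Miura transformation at high frequencies with a normal form.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the periodic ``good'' Boussinesq equation
\begin{equation}\label{gB}
\left|\begin{array}{l}
u_{tt}+u_{xxxx}-u_{xx}+(u^2)_{xx}=0,\qquad t>0,\ x\in\T=\mathbb R/2\pi\mathbb Z,\\
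u(0)=u_0,\quad u_t(0)=u_1 .
\end{array}\right.
\end{equation}

The local theory for data in $H^s(\T)\times H^{s-2}(\T)$ was begun by Fang and Grillakis \cite{FG}. Farah and Scialom \cite{FS} reached $s>-\frac14$, and Oh and Stefanov \cite{OS} reached $s>-\frac38$ by means of a normal form. Kishimoto \cite{Ki} then proved well-posedness for $s\ge-\frac12$ and ill-posedness for $s<-\frac12$. Recently, small data global well-posedness at $s=-\frac12$ was obtained by Harrop-Griffiths \cite{HG} on the line, and by Chen and Shan \cite{CS} on the line and, for mean zero data, on the circle.

The main theorem of \cite{OS} has a second part, which these later works do not supersede. For $-\frac38<s<0$, it states that the nonlinear part $z$ of the solution satisfies
\begin{equation}\label{OS}
z\in C_tH^{s+\ga},\qquad \ga<\min\left(1+2s,\tfrac12\right).
\end{equation}
It is also shown there that the trilinear estimate behind \eqref{OS} is false for $\ga>1+2s$. This suggests that smoothing disappears as $s$ approaches $-\frac12$. On the half-line, Compaan and Tzirakis \cite{CT} obtained a gain of up to half a derivative. We know of no improvement of \eqref{OS} on the circle.

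We show that the true gain is a full derivative for every $s>-\frac12$. We also show that $u_0$ may be as rough as $H^{-1}$, provided that $u_1$ is correspondingly smoother.

Our starting point is the Miura transformation which maps solutions of
\begin{equation}\label{mB}
q_t=-iq_{xx}-\tfrac i2(\bar q^{\,2})_x=:S(q)
\end{equation}
to solutions of \eqref{gB}. It goes back to Fordy and Gibbons \cite{FoG}, and in this complex form it is due to Charlier and Lenells \cite{CL}. Gr\"unrock \cite{Gr} proved that \eqref{mB} is globally well-posed in $L^2(\T)$. Klaus \cite{Kl} asked whether the transformation can be used to construct rough Boussinesq solutions, as is done for KdV, for instance in \cite{BK}. We invert it only at high frequencies, which allows data of any size and any mean. A normal form in the sense of Shatah \cite{Sh} and \cite{OS} then leads to an equation resembling the cubic NLS. For smoothing results on the latter, which also begin by removing a resonant phase, see \cite{ET,KST,Mc}.

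We now fix notation. Let $\hat f_n=\frac1{2\pi}\int_\T fe^{-inx}dx$, $[f]=\hat f_0$, $\Pi f=f-[f]$, and $\|f\|_{H^s}=\|\hat f\|_{\ell^2_s}=\|\jp n^s\hat f_n\|_{\ell^2}$. The operator $L=\sqrt{\p_x^4-\p_x^2}$ has symbol $\omega_n=|n|\jp n$. Negative powers of $L$ and $\p_x$ are defined to vanish on constants. Put
\[
\cH^{s,r}=H^s(\T;\mathbb R)\times H^{r-2}(\T;\mathbb R).
\]
Smooth solutions are unique, by Duhamel's formula and the algebra property of $H^1$. A rough solution always means the value of the continuous extension of the smooth solution map. In $\cH^{s,s}$, $s\ge-\frac12$, this is Kishimoto's solution.

The mean of $u(t)$ is $A(t)=A_0+A_1t$, where $A_0=[u_0]$ and $A_1=[u_1]$. We define $z$ by\footnote{For mean zero data this is the function $z$ of \cite{OS}. In general the mean must enter as a phase, rather than through the real exponential printed in the arXiv version of \cite{OS}, because $\sqrt{n^4+(1-2A)n^2}=\omega_n-A+O(n^{-2})$.}
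\begin{equation}\label{z}
u(t)=A(t)+\cos\Theta(t)\,\Pi u_0+\sin\Theta(t)\,L^{-1}u_1+z(t),\qquad \Theta(t)=tL-\int_0^tA .
\end{equation}

\begin{theorem}\label{t1}
Let $s>-\frac12$ and $\be=s+1$, or let $s=-\frac12$ and $\be<\frac12$. For each $R>0$ there is $T=T(R)>0$ such that, if $(u_0,u_1)\in\cH^{s,s}$ and $\|(u_0,u_1)\|_{\cH^{-1/2,-1/2}}<R$, then $z\in C([0,T];H^\be)$ and
\[
\|z\|_{C([0,T];H^\be)}\le C\big(s,\be,R,\|(u_0,u_1)\|_{\cH^{s,s}}\big).
\]
Moreover, $z$ is continuous in $H^\be$ for as long as the solution exists in $\cH^{s,s}$.
\end{theorem}

Next, let
\[
\Omega=\left\{(s,r):\ s\ge-1,\ \ r\ge-\tfrac56,\ \ s+r\ge-1\right\},\qquad m=\min(s,r).
\]

\begin{theorem}\label{t2}
Let $(s,r)\in\Omega$ and $R>0$. There is $T>0$ such that smooth data in the ball $\|(u_0,u_1)\|_{\cH^{s,r}}<R$ have smooth solutions on $[0,T]$, and $(u_0,u_1)\mapsto u$ extends to a Lipschitz map from this ball to $C([0,T];H^m)$. If $m<-\frac12$, then $z$ is bounded in $C([0,T];H^{3m+2})$, uniformly on the ball.

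If $R$ is small enough and the data are restricted by $[u_1]=0$, these statements hold for every $T>0$.
\end{theorem}

Thus data in $H^{-1}\times H^{-2}$ are allowed. When $s\ne r$, even the linear flow does not preserve $\cH^{s,r}$. When $m<-\frac12$, we make no claim about $u_t$ at fixed positive times.

All of these exponents are optimal.

\begin{theorem}\label{t3}
\leavevmode
\begin{enumerate}
\item[(a)] Let $s\ge-\frac12$ and $\be>s+1$, or let $(s,\be)=(-\frac12,\frac12)$. For a residual set of data in $\cH^{s,s}$, there is no $T>0$ with $z\in L^\infty([0,T];H^\be)$.
\item[(b)] The bound on $z$ in Theorem \ref{t2} is false, for all $R,T>0$, if $3m+2$ is replaced by any $\be>3m+2$.
\item[(c)] If $(s,r)\notin\Omega$, there are no $R,T>0$ for which the smooth solution map extends continuously from the ball $\|(u_0,u_1)\|_{\cH^{s,r}}<R$ into the distributions on $(0,T)\times\T$.
\end{enumerate}
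\end{theorem}

\section{Preliminaries}

\subsection{Reduction of the problem to a Schr\"odinger equation}

For $q=a+ib$ with $a,b$ real, set
\[
M(q)=2a_x-\tfrac12|q|^2,\qquad V(q)=2b_{xx}-3ab_x-a_xb+a^2b-\tfrac13b^3 .
\]
The derivative of $(M,V)$ in the direction $E=E_1+iE_2$ is
\[
(M'(q)E,\,V'(q)E)=(2\p_xE_1,\,2\p_x^2E_2)+\cT(q)E,
\]
where the two components of $\cT(q)E$ are
\begin{equation}\label{cT}
\begin{aligned}
\cT_1&=-aE_1-bE_2,\\
\cT_2&=-(3bE_1+aE_2)_x+2b\,\p_xE_1-2a\,\p_xE_2+2abE_1+(a^2-b^2)E_2 .
\end{aligned}
\end{equation}

\begin{lemma}[Miura transformation, cf.\ \cite{FoG,CL}]\label{miura}
For smooth $q$,
\[
M'(q)S(q)=\p_xV(q),\qquad V'(q)S(q)=-\p_x^3M(q)-\p_x(M(q)^2).
\]
\end{lemma}

\begin{proof}
Take $E_1=(b_x-ab)_x$ and $E_2=-(a_x+\frac12(a^2-b^2))_x$, so that $E=S(q)$. The terms of degree $1,2,3$ in $M'(q)E$ are
\[
2b_{xxx},\qquad -(3ab_x+a_xb)_x,\qquad (a^2b-\tfrac13b^3)_x .
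\]
The terms of degree $1,2,3,4$ in $V'(q)E$ are
\[
-2a_{xxxx},\qquad \tfrac12(|q|^2)_{xxx}-4(a_x^2)_x,\qquad 2(a_x|q|^2)_x,\qquad-\tfrac14(|q|^4)_x .\qedhere
\]
\end{proof}

Fix a large integer $K$. Let $P=P_{\le K}$ be the projection onto frequencies $|n|\le K$, let $P^\perp=1-P$, and let $\cP_K$ be the space of real trigonometric polynomials of degree at most $K$, with the $L^2$ norm. We look for solutions in the form
\begin{equation}\label{ansatz}
u=\tfrac12+M(q)+w,\qquad u_t=A_1+\p_x(V(q)+y),\qquad w(t),y(t)\in\cP_K .
\end{equation}
It is enough that $W=M(q)+w$ and $Y=V(q)+y$ satisfy
\begin{equation}\label{WY}
W_t=A_1+Y_x,\qquad Y_t=-W_{xxx}-(W^2)_x .
\end{equation}
We let $q$ solve a perturbation of \eqref{mB}, namely
\begin{equation}\label{qeq}
q_t=S(q)+E,\qquad E=-iw(q+\bar q)+F,
\end{equation}
with $F=F_1+iF_2$ to be chosen. By Lemma \ref{miura}, the system \eqref{WY} then becomes
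\[
(w,y)_t+(M'(q)F,V'(q)F)=G=(G_1,G_2),
\]
where
\begin{align*}
G_1&=A_1+y_x-2wab,\\
G_2&=\p_x\big(-w_{xx}-w^2+4w_xa+(b^2-3a^2)w\big)-2w_xa^2+2wa(a^2-b^2).
\end{align*}
The term $-iw(q+\bar q)$ in $E$ was chosen to cancel $wa_{xx}$ from $G_2$. We require $F=P^\perp F$ and separate high and low frequencies:
\begin{align}
(2\p_xF_1,\,2\p_x^2F_2)+P^\perp\cT(q)F&=P^\perp G,\label{Feq}\\
(w,y)_t&=P\big(G-\cT(q)F\big).\label{weq}
\end{align}
Every smooth solution of \eqref{qeq}--\eqref{weq} therefore gives a solution of \eqref{gB} through \eqref{ansatz}.

\subsection{Construction of the normal form}

Let $\cD=\p_t+i\p_x^2$, and define
\[
\widehat{B(f,g)}_n=\mathbf 1_{|n|>K}\sum_{n_1+n_2=n}\frac{in\,\hat f_{n_1}\hat g_{n_2}}{4(n_1^2+n_1n_2+n_2^2)},\qquad p=q-B(\bar q,\bar q).
\]
Since $n^2+n_1^2+n_2^2=2(n_1^2+n_1n_2+n_2^2)$, we have
\[
\cD B(\bar q,\bar q)=-\tfrac i2P^\perp(\bar q^{\,2})_x+2B(\bar q,\overline{\cD q}).
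\]
Writing $Z=q_t-S(q)-E$, we obtain the identity
\begin{equation}\label{Zid}
\cD p=\cC(q)-iw(q+\bar q)+\cR+Z-2B(\bar q,\bar Z),
\end{equation}
where
\[
\cC(q)=-iB(\bar q,(q^2)_x),\qquad \cR=-\tfrac i2P(\bar q^{\,2})_x+F-2B(\bar q,\bar E).
\]
For $|n|>K$, the cubic term is
\begin{equation}\label{cubic}
\widehat{\cC(q)}_n=\frac i4\sum_{n_1-n_2+n_3=n}\mu(n,n_2)\,\hat q_{n_1}\overline{\hat q_{n_2}}\,\hat q_{n_3},\qquad
\mu(n,l)=1-\frac{l^2}{n^2+nl+l^2}.
\end{equation}
Its symbol is bounded. In place of \eqref{qeq} we shall solve
\begin{equation}\label{peq}
\cD p=\cC(q)-iw(q+\bar q)+\cR .
\end{equation}

\subsection{Function spaces, estimates and embeddings}

We use the standard Sobolev product law
\begin{equation}\label{prod}
\|fg\|_{H^{-\rho_3}}\lesssim\|f\|_{H^{\rho_1}}\|g\|_{H^{\rho_2}} .
\end{equation}
It holds if $\rho_1+\rho_2+\rho_3>\frac12$ and $\rho_i+\rho_j\ge0$ for $i\ne j$. It also holds if $\rho_1+\rho_2+\rho_3=\frac12$ and $\rho_i+\rho_j>0$ for $i\ne j$.

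Space-time norms are taken on $[0,T]\times\T$ with $T\le1$, and constants are independent of $T$. Let $X^{\si,\kappa}$ be the restriction to this set of the Bourgain space with weight $\jp n^\si\jp{\tau-n^2}^\kappa$, and let $X^\si=X^{\si,9/16}$. By \cite[Lemma 2.1]{GTV},
\begin{equation}\label{lin}
\|f\|_{X^0}\le C_0\|f(0)\|_{L^2}+C_0T^{1/16}\|\cD f\|_{X^{0,-3/8}} .
\end{equation}
Bourgain's estimates \cite{Bo} and Galilean invariance give
\begin{equation}\label{str}
\|f\|_{L^4_{t,x}}\lesssim\|f\|_{X^{0,3/8}},\qquad \|P_If\|_{L^6_{t,x}}\lesssim_\ve|I|^\ve\|f\|_{X^0},
\end{equation}
where $P_I$ projects onto any frequency interval of length $|I|\ge1$. These two estimates also hold on $\mathbb R\times\T$.

For functions whose Fourier coefficients are continuous in time, put
\[
\|f\|_{\cB^\si}=\big\|\jp n^\si\sup_t|\hat f_n(t)|\big\|_{\ell^2},\qquad
\|f\|_{\cA^\si}=\big\|\jp n^\si\sup_t|\hat f_n(t)|\big\|_{\ell^1},
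\]
and let $Y^\si=X^\si+\cA^\si$. Then $Y^\si\subset\cB^\si\subset C_tH^\si$.

The symbol of $B$ is $O((1+|n_1|+|n_2|)^{-1})$ and is supported in $|n|>K$. The Cauchy--Schwarz inequality and Hilbert's inequality give, respectively,
\begin{equation}\label{Best}
\|B(f,g)\|_{\cB^0}\lesssim K^{-1/2}\|f\|_{\cB^0}\|g\|_{\cB^0},\qquad
\|B(f,g)\|_{\cA^\si}\lesssim\|f\|_{\cB^\si}\|g\|_{\cB^\si}\quad(\si\ge0).
\end{equation}
The first bound also holds at a fixed time, with $L^2$ in place of $\cB^0$.

\subsection{Persistence of regularity}

Consider maps between real Banach spaces of functions of $x$, defined on products of open balls centered at $0$. Scalars are regarded as constant functions. We call such a map \emph{regular} if it commutes with translations in $x$, is $C^\infty$, and is bounded together with each of its derivatives.

Bounded polynomial maps that commute with translations are regular, and so are compositions of regular maps. The fixed point of a regular map which is a uniform contraction in one variable is a regular function of the other variables, as one sees by differentiating the fixed point equation.

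The next lemma is a form of nonlinear interpolation, cf.\ \cite{Ta}. Translation invariance is used in a similar way, for integer orders, in \cite{CS}.

\begin{lemma}\label{reg}
Let $\Phi$ be regular, and suppose that the norms of its domain and target have the form $(\sum_n\|\hat f_n\|_n^2)^{1/2}$. For $\theta>0$, write $\|f\|_\theta=\|\jp{\p_x}^\theta f\|$. Then
\[
\|\Phi(f)\|_\theta\lesssim1+\|f\|_\theta,\qquad
\|\Phi(f)-\Phi(g)\|_\theta\lesssim(1+\|f\|_\theta+\|g\|_\theta)\|f-g\|_\theta .
\]
\end{lemma}

\begin{proof}
Fix an integer $k>\theta$ and let $g=P_{\le N}f$. Differentiate the identity $\Phi(g(\cdot+h))=\Phi(g)(\cdot+h)$ $k$ times in $h$. This expresses $\p_x^k\Phi(g)$ as a combination of terms $D^l\Phi(g)[\p_x^{k_1}g,\dots,\p_x^{k_l}g]$ with $\sum k_i=k$. Since $\|\p_x^{k_i}g\|\le\|g\|^{1-k_i/k}\|\p_x^kg\|^{k_i/k}$, we get $\|\p_x^k\Phi(g)\|\lesssim\|\p_x^kg\|$. As $\Phi$ is Lipschitz,
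\[
\|P_{>N}\Phi(f)\|\lesssim\|P_{>N}f\|+N^{-k}\|\p_x^kP_{\le N}f\| .
\]
Multiplying by $N^\theta$ and summing squares over dyadic $N$ proves the first bound. Apply that bound to the regular map $(f,h)\mapsto D\Phi(f)h$. By linearity in $h$, we get $\|D\Phi(f)h\|_\theta\lesssim(1+\|f\|_\theta)\|h\|_\theta$, and the second bound follows.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

We first put the initial data in the form \eqref{ansatz}. It suffices to do so on the edge $s+r=-1$ of $\Omega$. There $\si_0=s+1$ and $\si_1=r+1$ satisfy
\begin{equation}\label{edge}
\si_0+\si_1=1,\qquad\si_0\ge0,\qquad\si_1\ge\tfrac16 .
\end{equation}

\begin{lemma}\label{data}
Assume \eqref{edge}, and let $R>0$. For all sufficiently large $K$ there is a regular map $(u_0,u_1)\mapsto(a_0,b_0,w_0,y_0)$ from the $R$-ball of $\cH^{s,r}$ to $H^{\si_0}\times H^{\si_1}\times\cP_K^2$ such that \eqref{ansatz} holds at $t=0$ with $q_0=a_0+ib_0$. The bound on $\|q_0\|_{L^2}$ is independent of $K$.
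\end{lemma}

\begin{proof}
Write $\|a\|=\|a\|_{H^{\si_0}}$ and $\|b\|=\|b\|_{H^{\si_1}}$. By \eqref{prod} and $H^{1/6}\subset L^3$,
\begin{equation}\label{list}
\begin{aligned}
\|a^2\|_{H^{\si_0-3/4}}&\lesssim\|a\|^2,&\|b^2\|_{H^{\si_0-1}}&\lesssim\|b\|^2,\\
\|ab_x\|_{H^{\si_1-7/4}}&\lesssim\|a\|\|b\|,&\|ab\|_{H^{\si_1-1}}&\lesssim\|a\|\|b\|_{H^{\si_1-1/4}},\\
\|a^2b\|_{L^1}\lesssim\|a\|_{L^2}\|ab\|_{L^2}&\lesssim\|a\|^2\|b\|,\qquad&\|b^3\|_{L^1}&\lesssim\|b\|^3 .
\end{aligned}
\end{equation}
Also $L^1\subset H^{\si_1-7/4}$. For $a=P^\perp a$ and $b=P^\perp b$, the high frequency part of \eqref{ansatz} reads
\begin{align*}
a&=\tfrac12\p_x^{-1}P^\perp u_0+\tfrac14\p_x^{-1}P^\perp(a^2+b^2),\\
b&=\tfrac12\p_x^{-3}P^\perp u_1+\tfrac12\p_x^{-2}P^\perp\big(2ab_x+(ab)_x-a^2b+\tfrac13b^3\big).
\end{align*}
By \eqref{list}, every nonlinear term is a bounded polynomial in $(a,b)\in H^{\si_0}\times H^{\si_1}$. All of them except $\p_x^{-1}P^\perp(b^2)$ have norm $O(K^{-1/4})$. In the unknowns $a-\frac14\p_x^{-1}P^\perp(b^2)$ and $b$, the system is therefore a contraction on a ball of radius $O(R)$ when $K$ is large. Let $q_0$ be the solution, and set
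\[
w_0=P\big(u_0-\tfrac12-M(q_0)\big),\qquad y_0=P\big(\p_x^{-1}u_1-V(q_0)\big).\qedhere
\]
\end{proof}

From now until the end of Section \ref{s4}, the smoothing exponents are related by
\begin{equation}\label{exp}
\si>0,\qquad\si\ne\tfrac12,\qquad\ga=\min(2\si,1),\qquad\be=\si+\ga-1 .
\end{equation}

\begin{lemma}\label{small}
Assume \eqref{exp}. Multiplication is bounded from $H^\si\times H^\si$ to $H^\be$. The polynomial $V(q)-2b_{xx}$ is bounded with values in $H^{\be-1}$ on $H^\si$ if $\si>\frac12$, and on $H^{\si_0}\times H^{\si_1}$ if \eqref{edge} holds and $\si\le\min(\si_0,\si_1)$.
\end{lemma}

\begin{proof}
The first statement, and the second for $\si>\frac12$, are instances of \eqref{prod}. Otherwise $\si<\frac12$ and $\be-1<-\frac12$, so the cubic terms lie in $L^1\subset H^{\be-1}$. Since $ab_x+a_xb=(ab)_x\in H^{\be-1}$, it suffices to treat whichever of $ab_x$, $a_xb$ has the derivative on the smoother factor. For this use \eqref{prod} with $\rho_1=-\rho_2=\min(\si_0,\si_1)\le\frac12$ and $\rho_3=1-\be$.
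\end{proof}

\subsection{Reducing the proof to multilinear estimates}

The argument rests on the next two lemmas, which are proved in Section \ref{s4}.

\begin{lemma}\label{multi}
Let $\Lambda_2$ and $\Lambda_3$ be bilinear and trilinear Fourier multipliers in $x$ with symbols bounded by $1$. Any of their arguments may be conjugated. Then
\begin{align}
\|\Lambda_2(f_1,f_2)\|_{L^2_tH^\si}&\lesssim\textstyle\prod_i\|f_i\|_{Y^\si}\qquad(\si\ge0),\label{m1}\\
\|\Lambda_3(f_1,f_2,f_3)\|_{X^{0,-3/8}}&\lesssim\textstyle\prod_i\|f_i\|_{Y^0},\label{m2}\\
\|\Lambda_3(f_1,f_2,f_3)\|_{L^2_tH^\si}&\lesssim\textstyle\prod_i\|f_i\|_{Y^\si}\qquad(\si>0).\label{m3}
\end{align}
\end{lemma}

\begin{lemma}\label{tri}
Assume \eqref{exp}. For integers $n,j,k$ with $jk\ne0$, let
\[
(n_1,n_2,n_3)=(n+j,\,n+j+k,\,n+k),\qquad
\cK=\frac1{|jk|}+\sum_{i=1}^3\frac{\jp{n_i}}{|jk|+\jp{n_i}^2}.
\]
Then every nonnegative sequence $\alpha$ satisfies
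\[
\Big\|\sum_{jk\ne0}\cK\,\alpha_{n_1}\alpha_{n_2}\alpha_{n_3}\Big\|_{\ell^2_{\si+\ga}}\lesssim\|\alpha\|_{\ell^2_\si}^3 .
\]
\end{lemma}

\subsection{Solving the reduced system in $L^2$}

\begin{proposition}\label{L2}
Let $R>0$, let $K$ be sufficiently large in terms of $R$, and let $R_1>0$. There is $T\in(0,1]$ such that, for data
\[
\|q_0\|_{L^2}<R,\qquad\|(w_0,y_0,A_1)\|<R_1,
\]
the system \eqref{Feq}, \eqref{weq}, \eqref{peq} has a solution on $[0,T]$ for which
\begin{equation}\label{regmaps}
\begin{gathered}
p\in X^0,\qquad q\in\cB^0,\qquad (w,y)\in H^1_t\cP_K^2,\\
q-p,\ F,\ \cR\in L^2_tH^1,\qquad -\tfrac i2(\bar q^{\,2})_x+E\in L^2_tH^{-1}
\end{gathered}
\end{equation}
are regular functions of the data. If $q_0$ is smooth, then \eqref{qeq} holds and \eqref{ansatz} defines a smooth solution of \eqref{gB}.
\end{proposition}

\begin{proof}
The unknowns are $p\in X^0$ and $(w,y)\in C_t\cP_K^2$, in the balls of radii $4C_0R$ and $3R_1$.

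By the first bound in \eqref{Best}, for large $K$ the equation $q=p+B(\bar q,\bar q)$ is solved by contraction in a ball of $\cB^0$ of radius $O(R)$. By the second bound, $p\mapsto q$ is regular with values in $Y^0$.

By \eqref{m1}, the products $a^2,ab,b^2$ are bounded in $L^2_{t,x}$, and hence $a(a^2-b^2)$ is bounded in $L^2_tL^1_x$. So $G$ is a bounded polynomial in $(q,w,y,A_1)$ with values in $L^2_t(L^2\times H^{-1})$. For $F=P^\perp F$ we have $\|F\|_{L^\infty}\lesssim K^{-1/2}\|F\|_{H^1}$, and dually $\|P^\perp f\|_{H^{-1}}\lesssim K^{-1/2}\|f\|_{L^1}$. Thus \eqref{cT} gives
\[
\|P^\perp\cT(q)F\|_{L^2\times H^{-1}}\lesssim K^{-1/2}(1+\|q\|_{L^2}^2)\|F\|_{H^1},
\]
and the same bound holds with $P^\perp$ and $K^{-1/2}$ omitted. For large $K$, equation \eqref{Feq} therefore determines $F\in L^2_tH^1$ as a regular function of $(p,w,y,A_1)$. The right side of \eqref{weq} is then regular with values in $L^2_t\cP_K^2$.

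The symbol of $\jp{\p_x}B$ is bounded. By \eqref{m1}, applied to each Fourier mode of $w$ separately, both $B(\bar q,\bar q)$ and $B(\bar q,w(q+\bar q))$ are bounded in $L^2_tH^1$. Young's inequality gives $\|B(\bar q,\bar F)\|_{H^1}\lesssim\|q\|_{L^2}\|F\|_{H^1}$. Hence $\cR$ is regular with values in $L^2_tH^1$. By \eqref{m2}, the right side of \eqref{peq} is regular with values in $X^{0,-3/8}$.

Now impose $(w,y)(0)=(w_0,y_0)$ and $p(0)=q_0-B(\bar q_0,\bar q_0)$, which has norm at most $2R$. Integrating \eqref{peq} and \eqref{weq} produces the factors $T^{1/16}$, by \eqref{lin}, and $T^{1/2}$. For small $T$ we obtain a uniform contraction on the closed balls of radii $3C_0R$ and $2R_1$. This proves \eqref{regmaps}. The fixed time version of \eqref{Best} shows that $q(0)=q_0$ and
\[
\|q(t)-q(t')\|_{L^2}\le2\|p(t)-p(t')\|_{L^2}.
\]

If $q_0$ is smooth, Lemma \ref{reg} gives $q\in C_tH^k$ and $F,\cR\in L^2_tH^k$ for all $k$. Then $p$, and hence $q$, belongs to $H^1_tL^2$. Comparing \eqref{Zid} with \eqref{peq} gives $Z=2B(\bar q,\bar Z)$ for almost every $t$, so $Z=0$ by \eqref{Best}. Thus \eqref{qeq} and \eqref{WY} hold, and \eqref{WY} gives smoothness in time.
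\end{proof}

\subsection{Smoothing for the reduced system}

\begin{proposition}\label{sm}
Assume \eqref{exp}. In Proposition \ref{L2}, let $q_0\in H^\si$, and define $\Theta$ by \eqref{z} with $A_0=\frac12+[w_0]-\frac12[|q_0|^2]$. Then
\[
\|q-e^{i\Theta(t)}q_0\|_{\cB^{\si+\ga}}\le C(\si,R,R_1,K,\|q_0\|_{H^\si}).
\]
\end{proposition}

\begin{proof}
By approximating $q_0$ by $P_{\le N}q_0$ and using Fatou's lemma, we may assume that $q_0$ is smooth. Let $\phi(t)=\int_0^t(\frac12-A)$. Taking means in \eqref{ansatz} gives
\begin{equation}\label{phase}
\phi'=\tfrac12[|q|^2]-[w].
\end{equation}
Write $\tilde f_n=e^{-i(n^2t+\phi)}\hat f_n$. The symbol of $\Theta(t)$ is $n^2t+\phi(t)+O(\jp n^{-2})$. It therefore suffices to bound $\sup_t|\tilde q_n(t)-\tilde q_n(0)|$ in $\ell^2_{\si+\ga}$, and only $|n|>K$ needs attention.

Set
\[
\alpha_n=\|\tilde q_n\|_{L^\infty_t}+\jp n^{-1}\|\p_t\tilde q_n\|_{L^2_t}+\jp n\|\tilde q_n-\tilde p_n\|_{L^2_t}+\|\p_t\tilde p_n\|_{L^2_t}.
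\]
We claim that $\|\alpha\|_{\ell^2_\si}\lesssim1$. For the first three terms this follows from Lemma \ref{reg} and \eqref{regmaps}. The same lemma bounds $p$ in $X^\si$ and $\cR$ in $L^2_tH^{\si+1}$. By \eqref{Best}, $q$ is then bounded in $Y^\si$. So \eqref{peq} and \eqref{m3} bound $\cD p$ in $L^2_tH^\si$, which handles the fourth term.

The symbol of $B$ is $O(\jp n^{-1})$, so Lemma \ref{small} gives $\|q-p\|_{\cB^{\si+\ga}}\lesssim\|\alpha*\alpha\|_{\ell^2_\be}\lesssim1$. It remains to bound $\sup_t|\int_0^t\p_t\tilde p_n|$.

In \eqref{cubic}, separate the terms with $n_1=n$ or $n_3=n$. Their leading part is $\frac i2[|q|^2]\hat q_n$. By \eqref{phase}, this combines with $-i[w]\hat q_n$ to give $i\phi'\hat q_n$. In the notation of Lemma \ref{tri} we have $n_1^2-n_2^2+n_3^2-n^2=-2jk$. Hence $\p_t\tilde p_n=I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=i\phi'(\tilde q_n-\tilde p_n)+\tilde\cR_n,\\
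I_2&=-i\tilde q_n\Big(\frac12\sum_l\frac{l^2|\tilde q_l|^2}{n^2+nl+l^2}+\frac16|\tilde q_n|^2\Big),\\
I_3&=-i\sum_{0<|l|\le K}e^{il(l-2n)t}\,\hat w_l\,\tilde q_{n-l}
-i\sum_{|l|\le K}e^{-i(n^2+(n-l)^2)t}e^{-2i\phi}\,\hat w_l\,\overline{\tilde q_{l-n}},\\
I_4&=\frac i4\sum_{jk\ne0}\mu(n,n_2)\,e^{-2ijkt}\,\tilde q_{n_1}\overline{\tilde q_{n_2}}\,\tilde q_{n_3}.
\end{align*}
The sequence $\|I_1\|_{L^2_t}$ is bounded in $\ell^2_{\si+1}$. Since $\ga\le\min(2,2\si)$,
\[
|I_2|\lesssim\alpha_n|n|^{-\ga}\sum_l|l|^\ga\alpha_l^2\lesssim|n|^{-\ga}\alpha_n .
\]

For the oscillatory terms, let $\osc_hf=\int_0^{\max(T-h,0)}|f(t+h)-f(t)|\,dt$. Averaging an integral with its shift by half a period gives
\begin{equation}\label{RL}
\sup_{t\le T}\Big|\int_0^te^{i\lambda t'}f(t')\,dt'\Big|\le h\|f\|_{L^\infty}+\osc_hf,\qquad h=\pi/|\lambda| .
\end{equation}
Also $\osc_h(fg)\le\|f\|_{L^\infty}\osc_hg+\|g\|_{L^\infty}\osc_hf$. We can estimate $\osc_h\tilde q_l$ either through $\p_t\tilde q_l$, or by writing $\tilde q_l=\tilde p_l+(\tilde q_l-\tilde p_l)$. Taking the better of the two bounds,
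\begin{equation}\label{osc}
\osc_h\tilde q_l\lesssim\Big(h+\min\big(h\jp l,\jp l^{-1}\big)\Big)\alpha_l .
\end{equation}

In $I_3$, the time frequencies $l(l-2n)$ and $n^2+(n-l)^2$ have modulus at least $|n|$, while $\hat w_l$ and $e^{-2i\phi}$ are bounded in $H^1_t$. Thus \eqref{RL} and \eqref{osc} give
\[
\sup_t\Big|\int_0^tI_3\Big|\lesssim|n|^{-1}\sum_{|l|\le K}(\alpha_{n-l}+\alpha_{l-n}).
\]
In $I_4$ we have $h=\pi/(2|jk|)$, and the same two inequalities give
\[
\sup_t\Big|\int_0^tI_4\Big|\lesssim\sum_{jk\ne0}\cK\,\alpha_{n_1}\alpha_{n_2}\alpha_{n_3}.
\]
Lemma \ref{tri} completes the proof.
\end{proof}

\subsection{Return to the Boussinesq equation}

Let $(s,r)\in\Omega$. Choose $(s',r')\in\Omega$ with
\[
s'+r'=-1,\qquad s'\le s,\qquad r'\le r,\qquad\min(s',r')=\min(m,-\tfrac12).
\]
Apply Lemma \ref{data} in $\cH^{s',r'}$, and then Proposition \ref{L2}. The same $K$ can be used in both, because the bound on $\|q_0\|_{L^2}$ does not depend on $K$. The resulting time $T$ depends only on a bound for the data in $\cH^{s',r'}$.

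The map from the data to $q_0\in H^{m+1}$ is Lipschitz on the ball of $\cH^{s,r}$. For $m\le-\frac12$ this is Lemma \ref{data}, and for $m>-\frac12$ we add Lemma \ref{reg}. By Proposition \ref{L2} and Lemma \ref{reg}, the same holds for $q\in C_tH^{m+1}$. By \eqref{prod}, $M$ is a bounded polynomial from $H^{m+1}$ to $H^m$. So \eqref{ansatz} gives the Lipschitz extension in Theorem \ref{t2}. If $m\ge-\frac12$, then $V$ is also bounded from $H^{m+1}$ to $H^{m-1}$. In that case both identities in \eqref{ansatz} pass to the limit, and $(u,u_t)\in C_t\cH^{m,m}$.

We turn to $z$. For $m=-1$ there is nothing more to prove. Otherwise take $\si=m+1$ if $m\ne-\frac12$, and any $\si\in(0,\frac12)$ if $m=-\frac12$. The exponent $\be$ in \eqref{exp} is then $m+1$ for $m>-\frac12$, is $3m+2$ for $m<-\frac12$, and is arbitrarily close to $\frac12$ for $m=-\frac12$.

Let $\zeta_0=\Pi u_0-iL^{-1}u_1$. The symbol of $1+L^{-1}\p_x^2$ is $O(\jp n^{-2})$. Hence \eqref{ansatz} and Lemma \ref{small} bound $\zeta_0-2\p_xq_0$ in $H^\be$. By \eqref{z} and \eqref{ansatz},
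\[
z=\Pi\big(w-\tfrac12|q|^2\big)+2\p_x\re\big(q-e^{i\Theta}q_0\big)+\re\big(e^{i\Theta}(2\p_xq_0-\zeta_0)\big).
\]
By Lemma \ref{small} and Proposition \ref{sm}, all three terms are bounded in $C_tH^\be$. This proves the local assertions of Theorems \ref{t1} and \ref{t2}.

If $s=r\ge-\frac12$, Lemma \ref{small} applies to $V(q(t))$ at every time. So $\zeta=\Pi u-iL^{-1}u_t$ satisfies $\zeta-2q_x\in C_tH^\be$, and therefore $\zeta-e^{i\Theta}\zeta_0\in C_tH^\be$. Restarting at time $t_0$ replaces $\Theta(t)$ by $\Theta(t)-\Theta(t_0)$. The last property thus extends in finitely many steps to any compact interval of existence. Its real part is the last assertion of Theorem \ref{t1}.

Finally, let the data be small, with $A_1=0$. By \eqref{list}, $(M,V)$ is a bounded polynomial from $H^{s'+1}\times H^{r'+1}$ to $H^{s'}\times H^{r'-1}$. At $q=1$ it equals $(-\frac12,0)$, and its derivative there is the isomorphism
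\[
E\mapsto\big((2\p_x-1)E_1,\ (2\p_x-1)(\p_x-1)E_2\big).
\]
By the inverse function theorem, Lemma \ref{data} may be replaced by a regular map with $w_0=y_0=0$. The contraction in Proposition \ref{L2} then preserves the set $w=y=0$, on which $G=0$ and $F=0$. So $q$ solves \eqref{mB}, and $[|q|^2]=1-2A_0$ is conserved. The map $q_0\mapsto q(T)$ is thus a regular map of a ball of $L^2$ into itself. Propositions \ref{L2} and \ref{sm} can be iterated with a fixed time step, and the arguments above apply on any interval. This completes the proof of Theorem \ref{t2}. \qed

\medskip
\textbf{Remarks:}
\begin{itemize}
\item The counterexample of \cite{OS} concerns one half-wave component of the quadratic correction. Two waves at frequencies $N+1$ and $N$ produce a forcing $e^{i(x+\tau t)}$ with $\tau\approx2N$. Each half-wave responds with size $|\tau\pm\omega_1|^{-1}\sim N^{-1}$, but $u$ responds with size $|\tau^2-\omega_1^2|^{-1}\sim N^{-2}$. This cancellation is why $1+2s$ can be replaced by $2+2s$.
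\item The conditions $s\ge-1$, $r\ge-\frac56$ and $s+r\ge-1$ are exactly those needed to define $a^2$, $b^3$ and $ab_x$ in the Miura transformation.
\end{itemize}

\section{Proof of the multilinear estimates}\label{s4}

\subsection{Proof of Lemma \ref{multi}}

Suppose first that all arguments lie in $X^\si$. Extend them to $\mathbb R\times\T$ and replace their space-time Fourier transforms by the absolute values. This reduces matters to ordinary products. Then \eqref{m1} follows from the $L^4$ estimate in \eqref{str}. The same estimate and its dual, $L^{4/3}_{t,x}\subset X^{0,-3/8}$, give \eqref{m2}.

For \eqref{m3}, we may order the input frequencies as $|n_1|\ge|n_2|\ge|n_3|$, so that $\jp n^\si\lesssim\jp{n_1}^\si$. Restrict to $\jp{n_2}\sim N$ with $N$ dyadic, and divide the range of $n_1$ into intervals $I$ of length $N$. The corresponding outputs have boundedly overlapping spectra. By \eqref{str}, the contribution is at most a constant times
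\[
\Big(\sum_I\|P_I\jp{\p_x}^\si f_1\|_{L^6}^2\Big)^{1/2}\|P_{\sim N}f_2\|_{L^6}\|P_{\lesssim N}f_3\|_{L^6}
\lesssim N^{3\ve-\si}\prod_i\|f_i\|_{X^\si}.
\]
This is summable in $N$ when $3\ve<\si$.

If an argument lies in $\cA^\si$, expand it in its Fourier series. The mode $l$ contributes $\hat f_l(t)e^{ilx}$, or its conjugate, times a multiplier with bounded symbol in the remaining arguments. By the triangle inequality, \eqref{m1} reduces to the embedding $Y^\si\subset L^2_tH^\si$. Likewise \eqref{m2} and \eqref{m3} reduce to \eqref{m1}. \qed

\subsection{Proof of Lemma \ref{tri}}

Normalize $\|\alpha\|_{\ell^2_\si}=1$, and put $\Gamma_k=\sum_l\alpha_l\alpha_{l+k}$. Since $\si\ne\frac12$, the Cauchy--Schwarz inequality and \eqref{prod} give
\begin{equation}\label{two}
\sum_{|l|\lesssim N}\alpha_l\lesssim N^{(1-\ga)/2},\qquad\|\Gamma\|_{\ell^2_\rho}\lesssim1,\quad\text{where }\rho=\si-\tfrac{1-\ga}2 .
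\end{equation}
By symmetry we may assume $|k|\le|j|$. Let $N\le\jp n<2N$ with $N$ dyadic, and note that $n_2=n_1+k$.

\textbf{Case 1.} Suppose $|k|\le N/8$. Then $N\ge8$ and $\jp{n_3}\sim N$. We show that
\begin{equation}\label{case1}
\sum_{0<|k|\le N/8}\ \sup_{N\le\jp n<2N}\ \sum_{|j|\ge|k|}\cK\,\alpha_{n_1}\alpha_{n_2}\lesssim N^{-\ga}.
\end{equation}
By Minkowski's inequality, the $\ell^2$ norm over this dyadic block is then $O(N^{-\ga}\|\alpha\|_{\ell^2(\jp l\sim N)})$, which suffices.

\textbf{Case 1A.} If $|n_1|\ge N/2$, then $\jp{n_i}\gtrsim N$ for all $i$, and $\cK\lesssim k^{-2}+N^{-1}$. The sum of $\alpha_{n_1}\alpha_{n_2}$ over these $j$ is $O(N^{-2\si})$. The contribution to \eqref{case1} is $O(N^{-2\si})$.

\textbf{Case 1B.} If $|n_1|<N/2$, then $|j|\gtrsim N$. When $|n_1|\le2|k|$, we have $\jp{n_1},\jp{n_2}\lesssim|k|$, and so $\cK\lesssim N^{-1}$. Otherwise $\jp{n_2}\sim\jp{n_1}\ge|k|$, and
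\[
\cK\lesssim\frac1N+\frac{\jp{n_1}}{N|k|+\jp{n_1}^2}.
\]
By \eqref{two}, the terms $N^{-1}$ contribute at most $N^{-1}(\sum_{|l|\le N}\alpha_l)^2\lesssim N^{-\ga}$. By the Cauchy--Schwarz inequality in $n_1$, the remaining term contributes at most a constant times
\[
\sum_{0<|k|\le N}\ \sup_{\lambda\ge|k|}\frac{\lambda^{1-2\si}}{N|k|+\lambda^2}.
\]
If $\si>\frac12$, the summand is at most $N^{-1}|k|^{-2\si}$ and the sum is $O(N^{-1})$. If $\si<\frac12$, the summand is at most $(N|k|)^{-1/2-\si}$ and the sum is $O(N^{-2\si})$. This proves \eqref{case1}.

\textbf{Case 2.} Suppose $|k|>N/8$. Then $\jp{n_i}\lesssim|j|$ for all $i$, so $\cK\lesssim|k|^{-1}$. Summing in $j$ leaves $\sum_k|k|^{-1}\Gamma_k\alpha_{n+k}$. By Young's inequality and \eqref{two}, the part with $|k|\sim J$, $J$ dyadic, has $\ell^2$ norm over the block at most a constant times
\[
J^{-1}\|\Gamma\|_{\ell^2(|k|\sim J)}\sum_{|l|\lesssim J}\alpha_l\lesssim c_JJ^{-\si-\ga},\qquad\sum_Jc_J^2\lesssim1 .
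\]
Finally, $\sum_{J\gtrsim N}(N/J)^{\si+\ga}c_J$ is square summable in $N$. \qed

\section{Failure of the theorems outside their ranges}

We now prove Theorem \ref{t3}. Several of the examples use a perturbation that changes the limit of the data but not the limit of the solutions.

\begin{lemma}\label{defect}
Let $f,g$ be real trigonometric polynomials, and let $U$ be the solution with data $(f,g)$. Let $q^k$ be smooth, with $q^k\to0$ in $L^2$. For large $k$, the solutions with data
\[
\big(f+\Pi M(q^k),\ g+\p_xV(q^k)\big)
\]
exist on an interval depending only on $(f,g)$. They converge there to $U$ in $C_tH^{-1}$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{L2} with $R=1$, with $K$ exceeding the degrees of $f$ and $g$, and with
\[
q_0=q^k,\qquad w_0=f-\tfrac12+\tfrac12[|q^k|^2],\qquad y_0=\p_x^{-1}g,\qquad A_1=[g].\qedhere
\]
\end{proof}

For a real trigonometric polynomial $\psi$ and $0<\theta<1$, consider
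\begin{equation}\label{packet}
q^k=a+ib,\qquad a=k^{-\theta}\psi\cos kx,\qquad b=k^{\theta-1}\psi\sin kx .
\end{equation}
With errors that tend to zero uniformly in $x$,
\begin{equation}\label{packet2}
M(q^k)=2a_x+o(1),\qquad V(q^k)=2b_{xx}-\psi^2-2\psi^2\cos2kx+o(1).
\end{equation}

We shall also use Taylor expansion in the amplitude. If the data are $\eta$ times a fixed pair of mean zero trigonometric polynomials, then
\begin{equation}\label{taylor}
u=\eta u^{(1)}+\eta^2u^{(2)}+\eta^3u^{(3)}+O(\eta^4)\quad\text{in }C_tH^{-1}.
\end{equation}
Here $u^{(1)}$ is the free solution, while $u^{(2)}$ and $u^{(3)}$ have zero data and solve
\[
(\p_t^2+L^2)u^{(2)}=-\p_x^2\big((u^{(1)})^2\big),\qquad(\p_t^2+L^2)u^{(3)}=-2\p_x^2(u^{(1)}u^{(2)}).
\]
By Lemma \ref{data} and Proposition \ref{L2}, the solution map is regular from balls of $\cH^{-1,0}$ to $C_tH^{-1}$. On a short interval, the error in \eqref{taylor} is therefore uniform over pairs bounded in $\cH^{-1,0}$.

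\subsection{Failure of Theorem \ref{t1} for larger $\be$}

Fix a ball in $\cH^{s,s}$ with existence time $T$. For each integer $\nu\ge1$, the set of data in this ball with $\sup_{t\le T/\nu}\|z(t)\|_{H^\be}\le\nu$ is relatively closed, by Fatou's lemma. To prove (a), we show that these sets have empty interior.

Suppose not. Then $z$ is uniformly bounded in $L^\infty([0,T'];H^\be)$ for some $T'>0$ and all data in a ball of some radius $\delta$. We may center this ball at a pair $(f,g)$ of trigonometric polynomials with $\hat f_1\ne0$, and we may decrease $T'$. Let $U$ be the solution with data $(f,g)$, and let $\theta_n(t)=t\omega_n-\int_0^tA$ be the symbol of the corresponding $\Theta(t)$.

\textbf{Case 1:} $\be>s+1$. Take the data $(f+\delta N^{-s}\cos Nx,\,g)$. The solution is smooth, and
\[
u=v+\delta N^{-s}\cos\theta_N(t)\cos Nx,
\]
where $v$ is bounded in $L^\infty_tH^\be$ uniformly in $N$. Since $\be>\frac12$, the same is true of $v^2$. The mode $N+1$ of \eqref{gB} reads
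\[
(\p_t^2+\omega_{N+1}^2)\hat v_{N+1}=(N+1)^2\Big(\widehat{(v^2)}_{N+1}+\delta N^{-s}\cos\theta_N\,(\hat v_1+\hat v_{2N+1})\Big).
\]
Integrate against $\chi\cos\theta_N$, where $\chi\in C_c^\infty(0,T')$. Since $(\p_t^2+\omega_{N+1}^2)(\chi\cos\theta_N)=O(N^3)$, we get
\[
\Big|\int\chi\cos^2\theta_N\ \hat v_1\,dt\Big|\lesssim N^{s+1-\be}+N^{-\be}\longrightarrow0 .
\]
The data tend to $(f,g)$ in $\cH^{-1,0}$, so $\hat v_1\to\hat U_1$ uniformly by Theorem \ref{t2}. By the Riemann--Lebesgue lemma, $\int\chi\,\hat U_1\,dt=0$ for every $\chi$. This contradicts $\hat U_1(0)=\hat f_1\ne0$.

\textbf{Case 2:} $(s,\be)=(-\frac12,\frac12)$. Use Lemma \ref{defect} with \eqref{packet} and $\theta=\frac12$. By \eqref{packet2},
\[
\limsup_{k\to\infty}\big\|(\Pi M(q^k),\p_xV(q^k))\big\|_{\cH^{-1/2,-1/2}}\lesssim\|\psi\|_{L^2}+\|\psi\|_{L^2}^2 .
\]
So the data eventually lie in our ball, provided $\|\psi\|_{L^2}\le c$ for a small $c=c(\delta)$. They converge weakly to $(f,g-(\psi^2)_x)$, whereas the solutions converge to the smooth function $U$. Passing to the limit in \eqref{z} gives
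\[
\sup_{t\le T'}\|\sin\Theta(t)\,L^{-1}(\psi^2)_x\|_{H^{1/2}}\le C,
\]
with $C$ and $T'$ independent of $\psi$. Square this and integrate in $t$. Since $\int_0^{T'}\sin^2\theta_n\,dt\to T'/2$, we obtain
\[
\sum_{|n|\ge n_0}|n|^{-1}\big|\widehat{(\psi^2)}_n\big|^2\le C'
\]
for some fixed $n_0$. Now let $\psi$ run through the Dirichlet kernels, normalized so that $\|\psi\|_{L^2}=c$. Each coefficient $\widehat{(\psi^2)}_n$ tends to $c^2$, a contradiction. This proves (a).

\subsection{Failure of Theorem \ref{t2} if $\be>3m+2$}

Take
\[
u^{(1)}=N\cos Nx\,\cos\tau,\qquad\tau=\omega_Nt-\vartheta,
\]
where $\vartheta=0$ if $m=s$ and $\vartheta=\frac\pi2$ if $m=r$. The data of $\eta u^{(1)}$ have norm comparable to $\eta N^{m+1}$ in $\cH^{s,r}$.

We first check that \eqref{taylor} is uniform for large $N$ and $|\eta|\le1$. For $\vartheta=0$, the data are bounded in $\cH^{-1,0}$. For $\vartheta=\frac\pi2$, they are $(0,\eta N\omega_N\cos Nx)$, and we rescale. The inverse function theorem in the mean zero subspace of $H^1$ gives a smooth curve $Q_\ve$, for small $\ve$, with
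\[
Q_0=0,\qquad\Pi M(Q_\ve)=0,\qquad\Pi V(Q_\ve)=\ve\sin x .
\]
By bootstrapping, $Q_\ve$ is smooth in $x$. Our data then have the form \eqref{ansatz} with
\[
q_0(x)=NQ_\ve(Nx),\quad\ve=\eta\,\omega_NN^{-3},\quad w_0=\tfrac12[|q_0|^2]-\tfrac12,\quad y_0=A_1=0 .
\]
The curve $\eta\mapsto q_0\in L^2$ and each of its derivatives are bounded uniformly in $N$. So Proposition \ref{L2} gives the required uniformity.

Now $u^{(2)}=g(t)\cos2Nx$, where $g''+\omega_{2N}^2g=N^4(1+\cos2\tau)$. Since $\omega_{2N}^2-4\omega_N^2=12N^4$,
\[
g=\frac{N^4}{\omega_{2N}^2}+\frac1{12}\cos2\tau+c_N\cos\omega_{2N}t,\qquad c_N=O(1).
\]
The coefficient $h$ of $\cos Nx$ in $u^{(3)}$ solves $h''+\omega_N^2h=N^3g\cos\tau$. The resonant part of this forcing is $(\frac1{16}+\frac1{24}+o(1))N^3\cos\tau$. The other parts have frequencies $3\omega_N$ and $\omega_{2N}\pm\omega_N$, and they contribute $O(N^{-1})$ to $h$. Hence
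\[
h=\tfrac5{96}Nt\sin\tau+o(N).
\]
For any short interval $[0,T]$ and large $N$, \eqref{taylor} gives $\sup_t|\hat z_N(t)|\ge c_TN\eta^3-CN\eta^4$. Choose $\eta=\delta N^{-m-1}$ with $\delta$ small. The data have norm $O(\delta)$, while
\[
\sup_{t\le T}\|z(t)\|_{H^\be}\gtrsim\delta^3N^{\be-3m-2}\longrightarrow\infty .
\]
This proves (b).

\subsection{Failure of continuity outside $\Omega$}

Suppose first that $r<0$, and that there are smooth $q^k\to0$ in $L^2$ with
\begin{equation}\label{bad}
\big(\Pi M(q^k),\p_xV(q^k)\big)\to(0,h)\ \text{ in }\cH^{s,r},\qquad0\ne h\in H^{-2}.
\end{equation}
By Lemma \ref{defect}, the corresponding solutions tend to $0$. The data $(0,P_{\le k}h)$ have the same limit in $\cH^{s,r}$, and they also converge in $\cH^{0,0}$. Their solutions tend to a function $u\in C^1_tH^{-2}$ with $u_t(0)=h\ne0$. So no extension of the solution map is continuous at $(0,h)$. In the first two cases below we arrange \eqref{bad} with $h$ arbitrarily small.

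\textbf{Case 1:} $r<-\frac56$. Let $\chi\in C_c^\infty(-1,1)$ with $c=\int\chi^3\ne0$. Let $b$ be the periodization of $k^{1/3}\chi(kx)$. Then $b\to0$ in $H^\rho$ for all $\rho<\frac16$, and $b^3\to c\,\delta_0$ in $H^{-1}$, where $\delta_0$ is the Dirac mass.

Contraction in $L^\infty$ gives a smooth solution of $a=\frac14\p_x^{-1}(a^2+b^2)$ with $\|a\|_{L^\infty}\lesssim\|b\|_{L^2}^2$. For $q^k=a+ib$ we have $\Pi M(q^k)=0$ and
\[
V(q^k)=2b_{xx}-3(ab)_x+\tfrac32a^2b-\tfrac12[a^2+b^2]\,b+\tfrac16b^3\longrightarrow\tfrac c6\,\delta_0\quad\text{in }H^{r-1}.
\]
So \eqref{bad} holds with $h=\frac c6\delta_0'$.

\textbf{Case 2:} $s\ge-1$, $r\ge-\frac56$ and $s+r<-1$. Then $s,r<0$. Use \eqref{packet} with $s+1<\theta<-r$ and $\psi=c\cos x$. By \eqref{packet2}, we obtain \eqref{bad} with $h=-(\psi^2)_x$.

\textbf{Case 3:} $s<-1$. The data $\eta(\cos x+N\cos Nx,\,0)$ are bounded in $\cH^{-1,0}$ and tend to $\eta(\cos x,0)$ in $\cH^{s,r}$. We compare the coefficients of $\cos x$ in the two solutions. By \eqref{taylor}, they differ by $\eta^3h_N(t)+O(\eta^4)$, uniformly in $N$. Here
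\[
h_N''+\omega_1^2h_N=N(g_++g_-)\cos\omega_Nt,\qquad h_N(0)=h_N'(0)=0,
\]
and $g_\pm$ is the coefficient of $\cos(N\pm1)x$ in $u^{(2)}$. Explicitly,
\[
g_\pm=\frac N2\sum_{\nu\in\{\omega_1,-\omega_1\}}d_\pm(\nu)\big(\cos(\omega_N+\nu)t-\cos\omega_{N\pm1}t\big),
\]
where
\[
\frac1{d_\pm(\nu)}=\frac{\omega_{N\pm1}^2-(\omega_N+\nu)^2}{(N\pm1)^2}=\pm4N-2-2\nu+O(N^{-1}).
\]
Thus $d_+(\nu)+d_-(\nu)=\frac{1+\nu}{4N^2}+O(N^{-3})$. The forcing for $h_N$ is therefore $(\frac18+o(1))\cos\omega_1t$, plus finitely many terms $O(N)\cos\lambda t$ with $|\lambda|\ge N$. Each of the latter contributes $O(N^{-1})$ to $h_N$. Hence
\[
h_N(t)\longrightarrow\frac{t\sin\omega_1t}{16\,\omega_1}\quad\text{uniformly on }[0,1].
\]
Test against $\chi(t)\cos x$, where $\chi\ge0$ is a nonzero bump supported at small positive times, and then fix $\eta$ small. The difference of the two solutions does not tend to zero as a distribution. This proves (c). \qed

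\end{document}
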